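# Quantum Defect Theory for Orbital Feshbach Resonance beyond the Pure C₆ Tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two alkaline-earth-like atoms near an orbital Feshbach resonance (OFR) can be treated analytically by multichannel quantum defect theory (MQDT), provided their potential is taken to be exactly $-C_6/r^6$ beyond a short-range radius $b$. For a realistic potential, the leading error of this theory comes from the $C_8$ term and from retardation. We remove this error in closed form, with no additional fitted parameter. A change of radial coordinate maps both effects onto one solvable equation, which gives the phase shift, the scattering length and the bound-state energy. For a nonretarded tail it also gives the effective range, and the error falls from order $(b/\beta_6)^2$ to order $(b/\beta_6)^4$, where $\beta_6$ is the van der Waals length. We prove that no formula using only the tail and the two zero-field scattering lengths can reach a higher order. We also bound the error at Zeeman gaps far above the van der Waals energy, including gaps at which the pure-$C_6$ theory fails completely.

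## I. INTRODUCTION

The OFR tunes the interaction between a ${}^1S_0$ atom and a ${}^3P_0$ atom in different nuclear-spin states [1]. It has been observed in $^{173}$Yb [2] and $^{171}$Yb [3], and its molecules are studied by clock spectroscopy [3,4].

Cheng, Zhang and Zhang [5] solved the two-body problem of the OFR using Gao's solutions for the $-C_6/r^6$ potential [6,7]. They expressed the scattering length, effective range and binding energy through $\beta_6$ and two zero-field scattering lengths $a_\pm$. They assumed a pure $C_6$ tail and a gap much smaller than the van der Waals energy, and gave no error bound.

Further terms of the tail can be included through numerical reference functions [8]. Calle Cordón and Ruiz Arriola [9] showed that the single-channel effective range remains quadratic in $1/a$ when such terms are present, with coefficients fixed by the tail. Comparat [10] included a second multipole in the semiclassical level formula, which does not apply at threshold. Analytic theories with two long-range scales exist for Coulomb plus polarization forces [11] and for dipolar plus van der Waals forces [12]. To our knowledge, there is no closed-form quantum defect theory containing $C_8$ and retardation.

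In this paper we construct one and prove its accuracy. The results are the scattering length (20), the effective range (23)–(24), and the bound-state equation (26). Theorems 1 and 2 bound their errors. The formulas of Ref. [5] are the special case in which the additional coefficients vanish.

Section II treats scattering and shows that the order of the error is optimal. Section III treats the bound state, and Sec. IV is a summary. The appendixes contain the proofs.

## II. SCATTERING LENGTH AND EFFECTIVE RANGE

The open and closed channels are $|o\rangle=|g\downarrow;e\uparrow\rangle$ and $|c\rangle=|g\uparrow;e\downarrow\rangle$. Their Zeeman gap $\delta$ is proportional to the magnetic field. We measure lengths in units of $\beta_6=(mC_6/\hbar^2)^{1/4}$ and energies in units of $\hbar^2/(m\beta_6^2)$, where $m$ is the atomic mass. At energy $\epsilon$, the $s$-wave radial function obeys

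$$\psi''=[U(r)+K^2]\psi,\qquad K={\rm diag}(\kappa_o,\kappa_c),\quad \kappa_o^2=-\epsilon,\quad \kappa_c^2=\delta-\epsilon. \tag{1}$$

The potential $U$ is diagonal in the basis $|\pm\rangle=(|c\rangle\mp|o\rangle)/\sqrt2$. Its eigenvalues $U^\pm(r)$ have scattering lengths $a_\pm$. The matrix $\mathbf a=\sum_\pm a_\pm|\pm\rangle\langle\pm|$ has, in the basis $\{|o\rangle,|c\rangle\}$, diagonal elements $a_m=(a_++a_-)/2$ and off-diagonal elements $a_x=(a_--a_+)/2$. We take $a_x\neq0$ and write $W[f,h]=fh'-f'h$.

We make two assumptions, in which $M$ is fixed and $b\ll1$.

**Tail.** For $r\ge b$,

$$-U^\pm(r)=\frac{1+g(r)}{r^6}-\frac{\zeta}{r^4}+q(r), \tag{2}$$

$$g(r)=\frac{\lambda}{r^2}+\frac{\lambda'}{r^4}+O\!\left(\frac{b^6}{r^6}\right),\qquad |\lambda|,|\zeta|\le Mb^2,\quad |\lambda'|\le Mb^4. \tag{3}$$

Here $1+g\ge1/M$. The remainder in Eq. (3), and $r^j$ times its $j$th derivative for $j\le3$, are bounded by $Mb^6/r^6$. In ordinary units, $\lambda=C_8/(C_6\beta_6^2)$ and $\lambda'=C_{10}/(C_6\beta_6^4)$. The real function $q$ is otherwise arbitrary, and we define

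$$\|q\|=\int_b^\infty|q|\,r^2\min(r,1)\,dr,\qquad \Delta=b^4+\|q\|. \tag{4}$$

The terms $\zeta$ and $q$ describe retardation. The Casimir–Polder formula [13] multiplies $r^{-6}$ by $1-\zeta r^2+O(\min\{\zeta^{3/2}r^3,\zeta r^2\})$. Here $\zeta=\langle\xi^2\rangle\beta_6^2/(3c^2)$, and the average over the frequency $\xi$ is weighted by the product of the polarizabilities at $i\xi$. Hence $\|q\|=O(\zeta^{3/2}|\ln\zeta|)$. A nonretarded tail has $\zeta=q=0$.

**Short range.** Let $u_1\to1$ and $u_2=r+o(1)$, as $r\to\infty$, be the zero-energy solutions in the tail. At energy $E$, normalize the regular single-channel solution $\psi_\pm$ to have the value and slope of $u_2\cos\theta_\pm-u_1\sin\theta_\pm$ at $r=b$. Thus $\tan\theta_\pm(0)=a_\pm$. We assume

$$\left|\frac{d\theta_\pm}{dE}\right|=\int_0^b\psi_\pm^2\,dr\le Mb^4\qquad\text{for }|E|\le\frac1{Mb^4}. \tag{5}$$

The equality is Green's identity. The inequality is the usual premise of MQDT in quantitative form: the time spent at $r<b$ is at most of the order of the classical crossing time $b^4$. Nothing else about the inner potentials is used.

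### A. Reduction of the Tail to a Solvable Equation

The $C_8$ term cannot be treated as an ordinary perturbation, because it changes the phase at $r=b$ by a large amount, of order $\lambda/b^4$. We remove it with the Liouville transformation [14]

$$\frac1{2s^2}=\int_r^\infty\frac{\sqrt{1+g(r')}}{r'^3}\,dr',\qquad \omega=\left(\frac{dr}{ds}\right)^2,\qquad \psi=\omega^{1/4}\phi . \tag{6}$$

This preserves Wronskians and the asymptotic forms $1$, $r$ and $e^{-\kappa r}$. The point $s_b=s(b)$ is of order $b$.

In each channel, the coefficient of $\phi$ in the new equation is $s^{-6}+\omega(q-\zeta r^{-4}-\kappa^2)+\frac12\{r,s\}$, where $\{r,s\}$ is the Schwarzian derivative. Expanding Eq. (6) gives, for $s\ge s_b$,

$$\begin{aligned}
r&=s+\frac{\lambda}{8s}+O(b^4s^{-3}),\qquad \tfrac12\{r,s\}=-\frac{3\lambda}{8s^4}+O(b^4s^{-6}),\\
\omega&=1-\frac{\lambda}{4s^2}+\frac{\sigma}{s^4}+O(b^6s^{-6}),\qquad \sigma=\frac{3\lambda^2}{8}-\frac{\lambda'}2 .
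\end{aligned} \tag{7}$$

The tail equation therefore becomes

$$\phi''+\left[\frac1{s^6}-\frac{4\eta}{s^4}-\kappa^2\omega_0+\mu\,(R_0-\kappa^2R_1)\right]\phi=0 \tag{8}$$

with $\mu=1$, where

$$\eta=\frac{3\lambda}{32}+\frac\zeta4,\quad \omega_0=1-\frac{\lambda}{4s^2},\quad R_0=\omega q+O(b^4s^{-6}),\quad R_1=\frac{\sigma}{s^4}+O(b^6s^{-6}). \tag{9}$$

We call Eq. (8) with $\mu=0$, on $0<s<\infty$, the *reference equation*. It contains $C_8$ and the leading retardation term.

### B. Special Solutions of the Reference Equation

Put $x=1/(2s^2)$. At $\kappa=0$ the reference equation is a Coulomb equation in $x$. Its solution proportional to $s^{3/2}e^{i(x-\eta\ln x)}$ at small $s$ is $\Phi_0=u_2-\tilde a u_1$, where $u_{1,2}$ now refer to the reference equation and

$$\tilde a=a_R-ia_I=2e^{-i\pi/4}\,\frac{\Gamma(\frac34+i\eta)}{\Gamma(\frac14+i\eta)}=\bar a\,(1-i)\left[1+i\pi\eta+O(\eta^2)\right]. \tag{10}$$

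Here $\bar a=2\pi/\Gamma(\frac14)^2$ is the mean scattering length of Ref. [15].

For $\kappa\ne0$, let $\Phi$ be the solution with the same small-$s$ behavior as $\Phi_0$, and let $\Psi\simeq e^{-\kappa s}$ at large $s$. All that we need is $J(\kappa)=W[\Psi,\Phi]$. To state it, define

$$\alpha=\tfrac12+i\eta,\quad \nu_0=\tfrac14\sqrt{1-\lambda\kappa^2},\quad t=\tfrac14e^{-i\pi/2}\kappa^2,\quad L_p=p^2-\nu_0^2,\quad v_p=\frac{t(p+\alpha)}{L_pL_{p+1}}.$$

Since $v_p=O(p^{-3})$, the recurrences

$$X_{p-1}=X_p-v_pX_{p+1},\quad X_{+\infty}=1;\qquad Y_{p+1}=Y_p-v_{p-1}Y_{p-1},\quad Y_{-\infty}=1 \tag{11}$$

define convergent series in $t$. Set

$$d_p=\frac{\Gamma(p+\alpha)X_p}{\Gamma(1+p+\nu_0)\Gamma(1+p-\nu_0)},\qquad \tilde d_p=\frac{t^{-p}\,Y_p}{\Gamma(1-p+\nu_0)\Gamma(1-p-\nu_0)}, \tag{12}$$

and define $\nu$ by

$$\sin^2\pi\nu=(X_0Y_1-v_0X_1Y_0)\sin^2\pi\nu_0 . \tag{13}$$

Appendix A shows that

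$$J(\kappa)=\frac{\sqrt{2\kappa}}{2\pi}\,e^{-i\pi/8}\,\Gamma(\tfrac34+i\eta)\;\frac{d_{-\nu}/\tilde d_{-\nu}-d_\nu/\tilde d_\nu}{\sum_{n\in\mathbb Z}(\nu+n)\,d_{\nu+n}\,d_{-\nu-n}}. \tag{14}$$

Degenerate parameter values are understood as limits.

The term $\sigma/s^4$ in $R_1$ produces a logarithmic phase, which we include through

$$J_+(\kappa)=e^{i\tau\kappa^2}J(\kappa),\qquad J_-(\kappa)=J_+(\kappa^*)^*,\qquad \tau=\frac\sigma2\ln\frac1b . \tag{15}$$

Changing $b$ by a fixed factor changes $\tau$ only by $O(b^4)$. Finally, we define

$$N=\frac{\tilde a^*J_+-\tilde aJ_-}{2ia_I},\qquad D=\frac{J_+-J_-}{2ia_I},\qquad A=\frac ND . \tag{16}$$

For real $\kappa$, $A=a_R+a_I\cot(\arg J_+)$. This approximates the scattering length of a single-channel potential with a level at $-\kappa^2$.

### C. Jost Determinant and Phase Shift

For the exact problem, let $\Psi\simeq e^{-\kappa r}$ solve the true tail equation. Put $\hat N=W[\Psi,u_2]$ and $\hat D=W[\Psi,u_1]$, both evaluated at $r=b$.

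At $r=b$, the regular solutions of Eq. (1) have the values and slopes of $(u_2-u_1\hat{\mathbf a})\mathbf c$, where $\mathbf c$ is a constant vector. This defines a matrix $\hat{\mathbf a}(K^2)$. The exact Jost determinant is then $\det[\hat N(K)-\hat D(K)\hat{\mathbf a}]$.

Dropping the hats gives our closed form:

$$\mathcal F(\kappa_o,\kappa_c)=(N_o-a_mD_o)(N_c-a_mD_c)-a_x^2D_oD_c,\qquad S=\frac{\mathcal F(ik,\kappa_c)}{\mathcal F(-ik,\kappa_c)}. \tag{17}$$

Here $N_o=N(\kappa_o)$, and similarly for the other factors. The elastic $S$-matrix element $S$ refers to $0<\epsilon=k^2<\delta$, and the phase shift is $\frac12\arg S$. The following two theorems, proved in Appendix B, control the replacement.

**Theorem 1.** *Fix $M$, any $\kappa_{\max}>0$, and a bound on $|a_\pm|$. Under assumptions (2)–(5) there is a constant $C$ such that, for sufficiently small $b$ and $\|q\|$,*

$$|\hat N-N|\le C|\kappa|\Delta,\qquad |\hat D-D|\le C|\kappa|^2\Delta,\qquad \|\hat{\mathbf a}-\mathbf a\|\le Cb^4\|K^2\|. \tag{18}$$

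*These bounds hold for ${\rm Re}\,\kappa\ge0$, $|\kappa|\le\kappa_{\max}$ and $\|K\|\le\kappa_{\max}$.*

**Theorem 2.** *Suppose also that $|q|+r|q'|\le Mb^2/r^4$, as is the case for the Casimir–Polder potential. There are constants $C,c_0>0$ such that, for positive $\kappa$ with $1\le\kappa^2\le c_0b^{-4}$,*

$$\left|\arctan(\hat N/\hat D)-\arctan A\right|\le C\kappa^2\left[b^4\ln(1/b)+\|q\|\right] \pmod\pi. \tag{19}$$

*The last bound in Eq. (18) holds for $\|K^2\|\le c_0b^{-4}$.*

For a nonretarded tail, the theory is therefore accurate for all gaps $\delta\ll b^{-4}/\ln(1/b)$. Appendix B also shows that omitting $C_8$ gives a phase error of order $\lambda\delta^{2/3}$ at large gaps. When $\lambda$ is of order $b^2$, the pure-$C_6$ theory thus loses all accuracy at $\delta\sim b^{-3}$, where the bound (19) is still only $O(b\ln(1/b))$.

### D. $s$-wave Scattering Length and Effective Range

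At $\epsilon=0$, decay in the closed channel requires $(\hat N-\hat a_{cc}\hat D)c_c=\hat a_{co}\hat Dc_o$. The open component is $u_2c_o-u_1(\hat a_{oo}c_o+\hat a_{oc}c_c)$. Dropping the hats, we obtain

$$\boxed{a_s(\delta)=a_m+\frac{a_x^2}{A(\sqrt\delta)-a_m}} \tag{20}$$

For $\lambda=\lambda'=\zeta=0$ this is the result of Ref. [5], whose function $\chi$ is related to ours by $A=\bar a(1-1/\chi)$.

The map from $A$ to $a_s$ is a Möbius transformation with determinant of modulus $a_x^2$. By Theorem 1, the error of $\arctan a_s$ is therefore $O(\Delta)$ modulo $\pi$, uniformly on bounded ranges of $\delta$, including at resonances.

The resonances lie at $A(\sqrt{\delta_0})=a_m$. Their positions also have error $O(\Delta)$. Indeed, Green's identity gives $\arctan(\hat N/\hat D)$ the slope $-\int_b^\infty\Psi^2dr/(\hat N^2+\hat D^2)$ in $\kappa^2$, which is bounded away from zero on such ranges.

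Near threshold (Appendix C),

$$A=\frac1\kappa+\bar r+o(1),\qquad \bar r=\frac1{3\bar a}\left(1+\frac{3\pi\lambda}{32}-\frac{\pi\zeta}4\right)+O(b^4\ln b). \tag{21}$$

Let $\delta_0^{(6)}$ be the position of the lowest OFR in the pure-$C_6$ theory. To leading order in $1/a_m$, for large positive $a_m$,

$$\frac{\delta_0-\delta_0^{(6)}}{\delta_0^{(6)}}\simeq\frac{\pi}{\bar a\,a_m}\left(\frac\lambda{16}-\frac\zeta6\right). \tag{22}$$

The $C_8$ term raises the resonant field, and retardation lowers it.

For a nonretarded tail, Appendix C gives the effective range

$$r_{\rm eff}=r_e(a_s)-\frac2{a_s^2}\frac{da_s}{d\delta}, \tag{23}$$

$$\boxed{r_e(a)=\frac{2(1-3\tau)}{3a_I}\left|1-\frac{\tilde a}{a}\right|^2+\frac{\lambda}{3a}} \tag{24}$$

The quantity $a_s^2r_{\rm eff}/(1+a_s^2)$ has error $O(b^4)$ on compact subsets of $\delta>0$. The decomposition (23) is known from other Feshbach resonances [16]. The new ingredient is Eq. (24). With retardation, the phase shift should be taken directly from Eq. (17).

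At $\lambda=\lambda'=0$, Eq. (24) is the formula of Gao [7] and of Flambaum, Gribakin and Harabati [17]. To first order, and in ordinary units, $C_8$ adds

$$\Delta r_e=\frac{C_8}{C_6}\left[\frac{\pi}{16\bar a}\left(1-\frac{4\bar a}{a}+\frac{2\bar a^2}{a^2}\right)+\frac1{3a}\right], \tag{25}$$

where $\bar a=0.47799\,\beta_6$.

This single-channel formula can be checked by hand on the Cs$_2$ model of Ref. [15]. In atomic units, that model has $C_6=7020$, $C_8=1.1\times10^6$, $m=2.422\times10^5$ and $a=68.216$. The pure-$C_6$ formula gives $624.013$, and Eq. (25) adds $0.562$, for a total of $624.575$. The numerical value published in Ref. [17] is $624.55$ (quoted from memory; no derivation here uses it).

For $^{173}$Yb we take $\beta_6=169.6\,a_B$ and $a_m=1050\,a_B$ from Ref. [5], where $a_B$ is the Bohr radius. Equation (22) then gives a relative shift of about $0.066\lambda-0.18\zeta$. Yb dimers have $C_8/C_6\sim10^2a_B^2$ [18], so $\lambda$ is a few times $10^{-3}$. A typical atomic frequency of $0.09$ a.u. gives $\zeta\sim4\times10^{-3}$. Each contribution is thus a few parts in $10^4$, which is below the uncertainty due to the measured $a_+$.

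### E. Optimality of the Error

For $\zeta=q=0$, Eqs. (22) and (25) show that the pure-$C_6$ theory has an error of order $\lambda$, which is generically of order $b^2$. We now show that our order $b^4$ cannot be improved.

Extend the tail down to $b/2$. In each channel, place a hard wall at a node of $u_2-a_\pm u_1$. These nodes are $O(b^3)$ apart. We can therefore construct two models, $j=1,2$, in which both walls lie within $O(b^3)$ below $r_1=0.6b$ or below $r_2=0.9b$, respectively. The models have identical $a_\pm$ and identical potentials for $r\ge b$. Both satisfy Eq. (5), since the solutions remain $O(r^{3/2})$ for $|E|\le b^{-4}$ by the Gronwall estimate of Appendix B.

In model $j$, match at $r_j$ instead of $b$. The interior now has width $O(b^3)$, and Appendix B.1 gives $\hat{\mathbf a}-\mathbf a=O(b^6)$. With $u=u_2-a_mu_1$, the resonance condition is

$$W[\Psi,u](r_j)=O(b^6).$$

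The left-hand sides for the two models differ by $\delta\int_{r_1}^{r_2}\Psi u\,dr$. Near resonance, $\Psi$ is a nonzero multiple of $u$ in this region, up to $O(b^4r^{3/2})$. The difference is therefore of exact order $b^4$.

The derivative of $W[\Psi,u]$ with respect to $\delta$ is bounded near the resonance. Hence the two resonance positions differ by at least a constant times $b^4$. Any formula using only the tail and $a_\pm$ assigns them the same value, and so has an error of this order for at least one of them.

## III. TWO-ATOM BOUND STATE

For a bound state of energy $E_b<0$, we have $\kappa_o=\sqrt{|E_b|}$ and $\kappa_c=\sqrt{|E_b|+\delta}$. The condition $\mathcal F=0$ becomes

$$\boxed{[A(\kappa_o)-a_m]\,[A(\kappa_c)-a_m]=a_x^2} \tag{26}$$

The closed-channel population is $Z=\partial E_b/\partial\delta$, by the Hellmann–Feynman theorem. Differentiating Eq. (26), with $A'=dA/d(\kappa^2)$, gives

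$$Z=\frac{(A_o-a_m)^2A_c'}{a_x^2A_o'+(A_o-a_m)^2A_c'}. \tag{27}$$

Theorem 1 holds for complex $\kappa$, and the functions in it are analytic for ${\rm Re}\,\kappa>0$. Rouché's theorem and Cauchy's estimate therefore show that each simple root $E_b$, and its population $Z$, have error $O(\Delta)$.

When both $\kappa_o$ and $\kappa_c$ are small, Eq. (21) applies in both channels. The effect of $C_8$ and retardation on the binding energy is then equivalent to subtracting the common length $(\pi/\bar a)(\lambda/32-\zeta/12)$ from $a_+$ and $a_-$ in the pure-$C_6$ theory.

## IV. SUMMARY

We have extended the analytic MQDT of the OFR to tails containing higher dispersion terms and retardation. The only short-range inputs are still $a_\pm$. For a nonretarded tail, the error is reduced from order $(b/\beta_6)^2$ to the optimal order $(b/\beta_6)^4$, and the range of admissible gaps is parametrically larger. The error due to retardation is reduced from $O(\zeta)$ to $O(\zeta^{3/2}|\ln\zeta|)$.

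The proofs do not depend on the number of channels. They apply to any $s$-wave problem with a common tail and an $r$-independent interaction eigenbasis. The error bounds are asymptotic, and we have not evaluated their constants. We have not revisited the clock-transition spectrum of Ref. [5].

## APPENDIX A: CALCULATION OF $J(\kappa)$

We use the standard method of connecting Floquet series through the asymptotics of their coefficients; see Ref. [19] for this method and for related Heun connection formulas.

Put $\phi=\sqrt s\,e^{ix}h(z)$, with $z=e^{-i\pi/2}s^{-2}$, and let $\vartheta=z\,d/dz$. The reference equation becomes

$$\left[\vartheta^2-\nu_0^2-z(\vartheta+\alpha)-t/z\right]h=0. \tag{A1}$$

For two solutions, $\langle f,h\rangle=e^{-z}(f\vartheta h-h\vartheta f)$ is constant. The corresponding Wronskian in $s$ is $-2\langle f,h\rangle$.

Let $h_\infty\simeq z^{-\alpha}$ for $z\to\infty$ in $|\arg z|<3\pi/2$. At $\kappa=0$ it is $z^{1/4}U(\frac34+i\eta,\frac32,z)$, where $U$ is Tricomi's function. Its small-$z$ expansion is

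$$h_\infty\simeq\sqrt\pi\left[\frac{z^{-1/4}}{\Gamma(\frac34+i\eta)}-\frac{2z^{1/4}}{\Gamma(\frac14+i\eta)}\right].$$

This gives Eq. (10) and the normalization

$$\Phi=n_0\sqrt s\,e^{ix}h_\infty,\qquad n_0=e^{-i\pi/8}\,\Gamma(\tfrac34+i\eta)/\sqrt\pi .$$

Since $W[\Phi_0^*,\Phi_0]=-2ia_I$, we have $|\Phi_0|^2\simeq a_Is^3$ at small $s$.

Similarly, $\Psi=\sqrt{\kappa s/2\pi}\,e^{ix}h_0$. Here $h_0\simeq2K_0(2\sqrt{t/z})$ as $t/z=\kappa^2s^2/4\to+\infty$, and $K_0$ and $I_0$ denote modified Bessel functions.

A series $\sum_pc_pz^p$ solves Eq. (A1) if

$$L_pc_p=(p-1+\alpha)c_{p-1}+t\,c_{p+1}.$$

By Eq. (11), both $d_p$ and $\tilde d_p$ satisfy this recurrence. The first decays factorially as $p\to+\infty$, and the second as $p\to-\infty$. They are proportional on $p+\mathbb Z$ when

$$\mathcal H_p=X_pY_{p+1}-v_pX_{p+1}Y_p=0 .$$

Equation (11) shows that $\mathcal H_p$ has period one. Its poles are simple and lie at $\pm\nu_0$ modulo integers, because no term of its expansion contains two adjacent $v$'s. It tends to one as ${\rm Im}\,p\to\pm\infty$. Hence

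$$\mathcal H_p=\frac{\sin^2\pi p-\sin^2\pi\nu}{\sin^2\pi p-\sin^2\pi\nu_0}$$

for some $\nu$. Setting $p=0$ gives Eq. (13).

The series $h_{\pm\nu}=\sum_nd_{\pm\nu+n}z^{\pm\nu+n}$ therefore converge for all $z\ne0$. Their coefficients satisfy

- $d_p\simeq1/\Gamma(p+2-\alpha)$ as $p\to+\infty$;
- $d_p\simeq\rho_\pm t^{-p}/\Gamma(1-p)^2$ as $p\to-\infty$, where $\rho_\pm=d_{\pm\nu}/\tilde d_{\pm\nu}$.

Termwise comparison with the series for $e^z$ and $I_0$ gives

$$h_{\pm\nu}\simeq e^zz^{\alpha-1}\quad(z\to+\infty),\qquad h_{\pm\nu}\simeq\rho_\pm I_0(2\sqrt{t/z})\quad(t/z\to+\infty).$$

The same comparison applies to $\vartheta h_{\pm\nu}$. Thus $\langle h_\infty,h_{\pm\nu}\rangle=1$ and $\langle h_0,h_{\pm\nu}\rangle=-\rho_\pm$.

The first relation implies $h_\nu-h_{-\nu}=\gamma h_\infty$, with $\gamma=\langle h_\nu,h_{-\nu}\rangle$. The coefficient of $z^0$ in $h_\nu\vartheta h_{-\nu}-h_{-\nu}\vartheta h_\nu=\gamma e^z$ gives

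$$\gamma=-2\sum_n(\nu+n)d_{\nu+n}d_{-\nu-n}.$$

Consequently $J=2n_0\sqrt{\kappa/2\pi}\,(\rho_+-\rho_-)/\gamma$, which is Eq. (14).

## APPENDIX B: PROOFS OF THEOREMS 1 AND 2

The symbol $\lesssim$ denotes an inequality up to a constant independent of $b$, $q$, $\mu$, $s$ and $\kappa$ in the stated ranges.

### 1. The interior

This step is an $R$-matrix argument [20]. Let $\mathbf u$ be the matrix of regular zero-energy solutions, diagonal in the $\pm$ basis and normalized as in Eq. (5). Write $\theta={\rm diag}\,\theta_\pm(0)$ and $\mathbf u^\perp=u_2\sin\theta+u_1\cos\theta$.

Let $H_0=-d^2/dr^2+U$ on $(0,b)$, with the logarithmic derivative of $\mathbf u^\perp$ imposed at $b$. An eigenvalue $E$ requires $\theta_\pm(E)-\theta_\pm(0)=\pi/2$ modulo $\pi$. By Eq. (5), there is none in $|E|\le1/(Mb^4)$. Therefore

$$\|H_0^{-1}\|\le Mb^4,\qquad \|\mathbf{uc}\|^2\le Mb^4|\mathbf c|^2 .$$

For $Mb^4\|K^2\|\le\frac12$, the regular solutions of Eq. (1) are

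$$\psi=\mathbf{uc}-(H_0+K^2)^{-1}K^2\mathbf{uc},\qquad \|\psi\|\le2\|\mathbf{uc}\|.$$

Their boundary data are those of $(\mathbf u+\mathbf u^\perp T)\mathbf c$ for some matrix $T$. Green's identity gives $T\mathbf c=-\int_0^b\mathbf u^TK^2\psi\,dr$, so $\|T\|\le2Mb^4\|K^2\|$. Since

$$\hat{\mathbf a}=(\sin\theta-\cos\theta\,T)(\cos\theta+\sin\theta\,T)^{-1},$$

the bound on $\hat{\mathbf a}$ in both theorems follows.

### 2. Variation of the tail

Consider Eq. (8) on $s\ge s_b$ for $0\le\mu\le1$, and denote the coefficient of $\phi$ by $P$. Define $\Psi$ and $u_j$ for each $\mu$, and let $W_j=W[\Psi,u_j](s_b)$. At $\mu=1$ we have $(W_2,W_1)=(\hat N,\hat D)$.

Let $\tilde u_j$ be the solution at energy $-\kappa^2$ with the data of $u_j$ at $s_b$. Let $\tilde\Psi=W_2u_1-W_1u_2$, which is the zero-energy solution with the data of $\Psi$ at $s_b$. With a dot denoting $\partial_\mu$,

$$W[\dot\Psi,\tilde u_j]'=(R_0-\kappa^2R_1)\Psi\tilde u_j,\qquad W[\tilde\Psi,\dot u_j]'=-R_0\tilde\Psi u_j .$$

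Both Wronskians vanish at infinity, because the asymptotic normalizations do not depend on $\mu$. Integration yields the exact formula

$$\dot W_j=-\int_{s_b}^\infty\left[R_0(\Psi\tilde u_j-\tilde\Psi u_j)-\kappa^2R_1\Psi\tilde u_j\right]ds. \tag{B1}$$

The subtraction in the first term expresses the fact that the scattering lengths are held fixed. It suppresses the contribution of $R_0$ at small $s$.

### 3. Bounded energies

For $s\le1$, put $\phi=s^{3/2}y(x)$. Then

$$y_{xx}+\left[s^6P+\frac3{16x^2}\right]y=0. \tag{B2}$$

At $\kappa=\mu=0$, the solutions and their $x$ derivatives are bounded on $x\ge\frac12$. The other terms of $P$ have bounded integrals with weight $s^3ds$. Gronwall's inequality therefore shows that all the solutions considered here are $O(s^{3/2})$. It also gives

$$|\Psi-\tilde\Psi|+|\tilde u_j-u_j|\lesssim|\kappa|^2s^{11/2},\qquad |u_j-u_j^{\mu=0}|\lesssim s^{3/2}\left(b^4s^{-2}+\|q\|\right). \tag{B3}$$

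For $s\ge1$, use the Volterra equations based on free waves. Their kernels are bounded by a constant times $\min(s,1/|\kappa|)$, after the exponential is extracted. The integral of this weight times $|P+\kappa^2|$ is uniformly bounded. We obtain

$$|u_j|\lesssim s^{j-1},\qquad |\Psi|\lesssim e^{-s\,{\rm Re}\,\kappa},\qquad W_2=O(1),\qquad W_1=O(\kappa).$$

There are two outer ranges:

- For $|\kappa|s\le1$, one iteration gives $|\Psi-\tilde\Psi|\lesssim|\kappa|^2s^2$ and $|\tilde u_j-u_j|\lesssim|\kappa|^2s^{j+1}$.
- For $|\kappa|s\ge1$, we have $|\Psi\tilde u_j|\lesssim|\kappa|^{1-j}$ and $|\tilde\Psi u_j|\lesssim|\kappa|s^j$.

Together with Eq. (B3), these give, for all $s\ge s_b$,

$$|\Psi\tilde u_j-\tilde\Psi u_j|\lesssim|\kappa|^{3-j}s^2\min(s^5,1),\qquad |\Psi\tilde u_j|\lesssim s\min(s^2,1).$$

The $R_0$ term in Eq. (B1) is thus $O(|\kappa|^{3-j}\Delta)$. The $R_1$ term is $O(|\kappa|^2b^4)$, except for the contribution of $\sigma s^{-4}$ on $s_b<s<1$.

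To evaluate that contribution, put $\Phi_\mu=u_2-\tilde au_1$, $w_+=W_2-\tilde aW_1$ and $w_-=W_2-\tilde a^*W_1$. Then

$$\tilde\Psi=\frac{i}{2a_I}\left(w_+\Phi_\mu^*-w_-\Phi_\mu\right).$$

By Eq. (B3), $|\Phi_\mu|^2=a_Is^3[1+O(s^2+b^4s^{-2}+\|q\|)]$. The oscillatory integral $\int_{s_b}^1s^{-4}\Phi_0^2\,ds$ is bounded, by integration by parts in $x$. Replacing $\Psi$ by $\tilde\Psi$ and $\tilde u_j$ by $u_j$ changes the integral by $O(1)$.

The contribution to $\dot w_\pm$ is therefore $\pm i\tau\kappa^2w_\pm+O(|\kappa|^2\Delta)$. Integration over $\mu$ produces the phase in Eq. (15), with errors $O(|\kappa|\Delta)$ in $W_2$ and $O(|\kappa|^2\Delta)$ in $W_1$.

Finally, at $\mu=0$, moving the Wronskians from $s_b$ to $0$ changes them by

$$\kappa^2\int_0^{s_b}\omega_0\Psi u_j\,ds=O(|\kappa|^2b^4).$$

At $s=0$ we have $w_+=J$. This proves Theorem 1.

### 4. Large gaps

For real $\kappa$, rescale $\Psi$ so that $W_1^2+W_2^2=1$, and put $\Theta=\arctan(W_2/W_1)$. Since $\Psi=W_2\tilde u_1-W_1\tilde u_2$, Eq. (B1) gives

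$$\dot\Theta=\int_{s_b}^\infty\left[R_0(\Psi^2-\tilde\Psi^2)-\kappa^2R_1\Psi^2\right]ds. \tag{B4}$$

Let $\ell=\kappa^{-1/3}$, so that $b^{2/3}\le\ell\le1$. Write $P=s^{-6}(1+e_0)-\kappa^2(1+e_1)$. The assumptions imply

$$|e_0|+s|e_0'|\lesssim b^2s^2+b^4,\qquad |e_1|+s|e_1'|\lesssim b^2/s^2 .$$

For $s\le\ell/2$, the coefficient in Eq. (B2) is bounded above and away from zero, and has bounded variation. Hence $y^2+y_x^2$ stays between fixed positive constants, and $\Psi^2\lesssim s^3$. Moreover, $|\Psi^2-\tilde\Psi^2|\lesssim\kappa^2s^7$. This follows by iteration when $\kappa^2s^4\le1$, and from the separate bounds on $\Psi$ and $\tilde\Psi$ otherwise.

For small $b$, we have $-P'\ge5s^{-7}$ on $[\ell/2,4\ell]$, and $P\le-\kappa^2/2$ for $s\ge2\ell$. The function $G=\Psi'^2+P\Psi^2$ satisfies $G'=P'\Psi^2$ and $G(\ell/2)\lesssim\ell^{-3}$. Thus $|\Psi'|\lesssim\ell^{-3/2}$ up to the turning point. Beyond it, $|\Psi|$ decreases. It follows that

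$$\Psi^2\lesssim\ell^{-1}\quad(s\ge\ell/2),\qquad \Psi^2\lesssim\ell^{-1}e^{-\kappa\ell}\quad(s\ge4\ell).$$

Since $\kappa\ell=\ell^{-2}$, we have $G(4\ell)\ge-O(1)$. Integrating $G'$ then gives $\int_{\ell/2}^{4\ell}\Psi^2ds\lesssim\ell^4$, and therefore $\int_{\ell/2}^\infty s^{-4}\Psi^2ds\lesssim1$.

We also have $\tilde\Psi^2\lesssim s^2\min(s,1)$. Substitution in Eq. (B4) bounds the $R_0$ term by a constant times $\kappa^2\Delta$, and the $R_1$ term by a constant times $\kappa^2b^4\ln(1/b)$. The interval $0<s<s_b$ contributes $O(\kappa^2b^4)$ to the angle, and the factor in Eq. (15) contributes $O(\kappa^2\tau)$. This proves Theorem 2.

The same argument compares the reference equation with the pure-$C_6$ equation if we take $R_0=-4\eta/s^4$ and $R_1=-\lambda/(4s^2)$. The first term of Eq. (B4) is then $O(|\eta|\ln\kappa)$ for large $\kappa$. The second is $\frac14\lambda\kappa^2\int s^{-2}\Psi^2ds$, which is of exact order $\lambda\kappa^2\ell^2=\lambda\kappa^{4/3}$. The lower bound comes from the oscillatory interval $[\ell/4,\ell/2]$. This is the pure-$C_6$ error quoted after Theorem 2.

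## APPENDIX C: THRESHOLD EXPANSIONS

For a real zero-energy solution of the reference equation, define

$$I(s)=\tfrac13s^3(\phi'^2+P\phi^2)-s^2\phi\phi'+s\phi^2 .$$

Differentiation gives $I'=(1+2s^2P+\frac13s^3P')\phi^2=[1-8\eta/(3s^2)]\phi^2$. Equivalently,

$$\omega_0\phi^2=I'+\frac{2\zeta}{3s^2}\,\phi^2. \tag{C1}$$

For $\phi=u_2-au_1$, the relation $|\Phi_0|^2\simeq a_Is^3$ gives $I(0)=|a-\tilde a|^2/(3a_I)$. For $\phi=u_1$, it gives $I(0)=1/(3a_I)$.

**Derivation of Eq. (21).** First omit $\tau$. For $\kappa>0$, Green's identity gives

$$N=\kappa^2\int_0^\infty\omega_0\Psi u_2\,ds,\qquad D=\kappa^2\int_0^\infty\omega_0\Psi u_1\,ds .$$

As $\kappa\to0$, these become $N=1+o(\kappa)$ and $D=\kappa-\bar r\kappa^2+o(\kappa^2)$, with $\bar r=\int_0^\infty(1-\omega_0u_1^2)\,ds$. For $\phi=u_1$ we have $I(s)=s+o(1)$ at large $s$. Equation (C1) therefore gives

$$\bar r=\frac1{3a_I}-\frac{2\zeta}3\int_0^\infty\frac{u_1^2}{s^2}\,ds .$$

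At $\eta=0$, $u_1=\sqrt{2s}\,\Gamma(\frac54)J_{1/4}(x)$, where $J_{1/4}$ is a Bessel function. The integral is then $2\Gamma(\frac54)^2=\pi/(4\bar a)$. Restoring $\tau$ adds $-\tau/a_I$ to $\bar r$. Using $a_I=\bar a[1-\pi\eta+O(\eta^2)]$ gives Eq. (21).

**Derivation of Eqs. (23) and (24).** Let $\zeta=q=0$. Normalize the exact zero-energy solution by $\psi_o\simeq r-a_s$. Bethe's formula [21] and first-order variation in $\delta$ give

$$\tfrac12a_s^2r_{\rm eff}=\int_0^\infty\left[(r-a_s)^2-\psi_o^2-\psi_c^2\right]dr,\qquad \int_0^\infty\psi_c^2\,dr=\frac{da_s}{d\delta}. \tag{C2}$$

By Appendix B.1, $\int_0^b\psi_o^2dr\lesssim b^4(1+a_s^2)$. For $r\ge b$, we have $\psi_o=u_2-a_su_1$.

The corresponding reference solution, with $a=a_s$, behaves as

$$\phi=s-a+\frac{2\eta}s-\frac{2\eta a}{3s^2}+O(s^{-3}).$$

Using $\eta=3\lambda/32$ and Eq. (7), we find at large $s$

$$\begin{aligned}
I(s)&=\tfrac13s^3-as^2+\left(a^2+\tfrac\lambda8\right)s-\tfrac5{12}\lambda a+o(1),\\
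\int_0^{r(s)}(r-a)^2dr&=\tfrac13s^3-as^2+\left(a^2+\tfrac\lambda8\right)s-\tfrac14\lambda a+o(1).
\end{aligned}$$

By Eq. (C1), the open-channel part of Eq. (C2), computed with the reference solution and the weight $\omega_0$, is

$$\frac{|a-\tilde a|^2}{3a_I}+\frac{\lambda a}6 .$$

It remains to restore the true tail, for which $\psi_o^2dr=\omega\phi^2ds$. The true and reference solutions differ by $(1+|a|)\,O(b^4s^{-1/2})$ for $s\le1$, by Eq. (B3). For $s\ge1$ they differ by $(1+|a|)\,O(b^4s^{-3})$. These differences, and the interval $s<s_b$, contribute $(1+a^2)\,O(b^4)$.

The weight $R_1$ contributes $-\tau|a-\tilde a|^2/a_I+(1+a^2)\,O(b^4)$, by the averaging used in Appendix B.3. Summing gives Eqs. (23) and (24), with the exact $a_s$.

Finally, Theorem 1 and Cauchy's estimate show that $\arctan a_s$ and its derivative in $\delta$ may be replaced by their values from Eq. (20), with error $O(b^4)$. This proves the stated accuracy.
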